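\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\p}{\mathbf p}
\newcommand{\e}{\mathbf e}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\Po}{P_{\mathrm o}}
\newcommand{\Pe}{P_{\mathrm e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Identification of Variable Attenuation and Source\\ in Emission Computed Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
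\maketitle

\begin{abstract}
We prove global uniqueness theorems for the identification problem of SPECT, in which a variable attenuation and a source are both to be recovered from the attenuated Radon transform. The method comes from the analysis of metal streaks by Park, Choi and Seo: the square of a Radon transform has singularities that the transform itself lacks. We use such singularities, on real and on complex lines, to separate the parts of the data that are even and odd in the attenuation. Both unknowns are determined whenever they are piecewise polynomial, or piecewise entire, on unknown semialgebraic partitions and the source is nonnegative and nonzero. No genericity, non-cancellation, smallness or support condition is needed. When the attenuation is confined to the emitting body, uniqueness also holds for semialgebraic functions whose singular curve avoids the circular points at infinity, and for piecewise analytic objects with two separate parts sharing a supporting line. Explicit examples show that these last two geometric conditions cannot be dropped.
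\end{abstract}

\section{Introduction}

Single photon emission computed tomography (SPECT) images a radioactive tracer by counting the photons that leave the body. Some photons are absorbed on the way, so a quantitative image requires an attenuation map. In the clinic this map comes from an additional CT scan, at the price of extra dose and registration errors. In the inspection of spent nuclear fuel the attenuation is itself one of the unknowns. Whether the emission data alone determine both the attenuation and the source is the \emph{identification problem}, which goes back to \cite{Censor,Natterer}.

Let $\bth=(\cos\varphi,\sin\varphi)$ and $\bth^\perp=(-\sin\varphi,\cos\varphi)$. Let $L=L_{\varphi,s}$ be the oriented line $t\mapsto s\bth^\perp+t\bth$, and let $-L$ be the same line with the opposite orientation. For an attenuation $a$ and a source $f$, restricted to $L$, the data are
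\begin{equation}\label{data}
P(L)=\mR_af(L)=\int_{\R}f(t)\exp\Big(-\int_t^\infty a\,dt'\Big)dt ,
\end{equation}
and $\mR=\mR_0$ is the Radon transform. If $a$ is known, then $P$ determines $f$ \cite{ABK,Novikov}. If $a$ is unknown, uniqueness fails in general, since a radial pair has the same data as a suitable radial source without attenuation \cite{GN,Stefanov}. The question is therefore in which classes of objects the problem has a unique solution. The global theorems known to us all assume that $a$ is piecewise constant, and they need further hypotheses.

Our starting point is an observation on X-ray CT. Park, Choi and Seo \cite{PCS} expanded the beam hardening error of a metal region $D$ in even powers of $\mR\chi_D$. They showed that streaks can occur only when $(\mR\chi_D)^2$ has singularities which $\mR\chi_D$ does not have, and that this happens on lines tangent to $D$ at two points. The same square occurs in SPECT. For $f=\chi_D$ and $a=\mu\chi_D$,
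\begin{equation}\label{square}
P=\frac{1-e^{-\mu\mR\chi_D}}{\mu}=\mR\chi_D-\frac\mu2(\mR\chi_D)^2+\cdots .
\end{equation}
Here the nonlinear terms carry the information we are looking for. If their singularities distinguish them from a Radon transform, no change of the source can imitate them.

A real double tangent need not exist, as a disc shows. For objects with algebraic interfaces we therefore pass to complex lines. We find a loop of complex lines along which every Radon transform changes sign, while a product of two does not. If $P^\sigma$ is the analytic continuation of the data along this loop, then
\begin{equation}\label{formula}
e^{-\mR a(L)}=-\frac{P(-L)}{P^\sigma(L)}
\end{equation}
wherever the data are nonzero. Thus the emission sinogram contains the transmission sinogram. This gives uniqueness for all piecewise polynomial pairs with a nonnegative, nonzero source, with no bound on the degrees or on the number of pieces and no knowledge of the partition. It applies more generally to piecewise entire pairs and to a large class of semialgebraic pairs (see Theorem~\ref{th1}). For piecewise analytic objects with non-algebraic interfaces we use real tangents, and we show that one suitable double tangent forces uniqueness (see Theorem~\ref{th2}). Examples~\ref{ex1} and~\ref{ex2} mark the limits of both theorems. Section~\ref{other} treats positron emission tomography and stability.

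Earlier work covers a constant coefficient in the exponential Radon transform \cite{Hertle,Solmon}, an attenuation that is constant on a star-shaped domain \cite{Bukhgeim}, and local uniqueness under a non-trapping condition \cite{Stefanov}. The closest results are those of Holman and Richardson \cite{HR1,HR2}, who recover a piecewise constant attenuation under a nesting or a non-cancellation condition, and their recent refinement for known discs with constant coefficients \cite{PGET}. The streak analysis of \cite{PCS} was developed further in \cite{PUW}. To our knowledge, the theorems below are the first global uniqueness results for \eqref{data} in which the unknown attenuation varies inside its pieces.

\section{Mathematical Framework}

Along $L$, the photon flux $u$ solves $u'+au=f$ and vanishes for $t\ll0$, and $P(L)$ is its value for $t\gg0$. We compare a true pair $(a,f)$ with a second pair $(b,g)$. Equalities of functions and of data are understood almost everywhere. We always assume A1 and A2, and we assume A3 only where it is stated.
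\begin{enumerate}
\item[A1.] The functions $a,f,b,g$ are real, bounded, measurable and compactly supported.
\item[A2.] The true source satisfies $f\ge0$ and $f\not\equiv0$.
\item[A3.] Also $g\ge0$, and the attenuation is confined to the emitting body: $a=0$ on $\{f=0\}$ and $b=0$ on $\{g=0\}$.
\end{enumerate}

The data split into iterated line integrals of odd and of even multiplicity. Knowing the two parts separately is enough to find $\mR a$.

\begin{proposition}\label{prop1}
Put $Da(t)=\int_t^\infty a\,dt'$, $\Po=\int f\cosh(Da)\,dt$ and $\Pe=-\int f\sinh(Da)\,dt$. Then $P=\Po+\Pe$, $\mR_{-a}f=\Po-\Pe$, and
\begin{equation}\label{reverse}
P(-L)=e^{-\mR a(L)}\,\mR_{-a}f(L).
\end{equation}
\end{proposition}

\begin{proof}
The first two identities are immediate. On $-L$ the weight in \eqref{data} is $\exp(-\int_{-\infty}^ta)=e^{-\mR a}e^{Da(t)}$, which gives \eqref{reverse}.
\end{proof}

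We need two linear uniqueness statements. The first is the injectivity theorem of \cite{ABK,Novikov}. Since our attenuations are discontinuous, we check that the known proof by holomorphic integrating factors (see also \cite{Finch,SU}) works under A1.

\begin{lemma}\label{known}
If $a$ and $h$ are as in A1 and $\mR_ah=0$, then $h=0$.
\end{lemma}

\begin{proof}
The flux $u(\x,\bth)$ of $(a,h)$ is real and bounded and solves $\bth\cdot\nabla u+au=h$. It has compact support because $\mR_ah=0$. We write $v_k(\x)$ for the Fourier coefficients in $\varphi$ of a function $v$. The $k$th coefficient of $\bth\cdot\nabla v$ is $\partial v_{k-1}+\bar\partial v_{k+1}$, where $\partial=\frac12(\partial_1-i\partial_2)$.

The function $w=\frac12\int_0^\infty[a(\x-t\bth)-a(\x+t\bth)]\,dt$ is real, bounded and odd in $\bth$, and $\bth\cdot\nabla w=a$. Polar coordinates give $w_1=a*\frac1{2\pi(x_1+ix_2)}$, so $\bar\partial w_1=a/2$. Hence $W=2\sum_{k>0}w_ke^{ik\varphi}$ satisfies $\bth\cdot\nabla W=a$ and $\operatorname{Re}W=w$. In particular $W$ is Lipschitz on almost every line, and $e^{\pm W}$ are bounded functions without negative Fourier modes.

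Put $v=e^Wu\in L^2(\R^2\times S^1)$. Then $\bth\cdot\nabla v=e^Wh$, so $\partial v_{k-1}=-\bar\partial v_{k+1}$ for $k<0$. The Fourier transform in $\x$ gives $\|v_{k-1}\|_{L^2}=\|v_{k+1}\|_{L^2}$ for $k<0$. These norms are square summable, so $v_k=0$ for $k\le0$. Then $u=e^{-W}v$ has only positive modes. Being real, it vanishes, and so does $h$.
\end{proof}

\begin{definition}\label{def1}
Let $Q$ be a nonzero real polynomial of degree $d$ with top-degree part $Q_d$. The \emph{cells} of $Q$ are the components of $\R^2\setminus\{Q=0\}$. A function $h$ as in A1 is called
\begin{enumerate}
\item[(E)] \emph{piecewise entire} if, for some $Q$, it agrees on each cell with an entire function on $\C^2$;
\item[(S)] \emph{non-circular semialgebraic} if, for some $Q$ with $Q_d(1,i)\ne0$, it is on each cell a continuous root of a polynomial equation $p(\x,h)=0$ whose leading coefficient and discriminant in $h$ have no zeros in $\C^2\setminus\{Q=0\}$.
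\end{enumerate}
\end{definition}

Class (E) contains every piecewise polynomial on a semialgebraic partition. Examples are pixel images, finite element functions, splines, and sums of ellipses, and the class is dense in $L^2$. Every semialgebraic function as in A1 satisfies (S), except possibly for the condition $Q_d(1,i)\ne0$. That condition says that the curve $Q=0$ avoids the circular points at infinity. Lines and non-circular ellipses satisfy it, and circles do not. In either class, finitely many functions have a common square-free $Q$, namely the square-free part of the product of their polynomials.

The second linear statement concerns the interior problem; compare \cite{YYJW} for piecewise polynomials.

\begin{lemma}\label{interior}
If $\beta$ is piecewise entire and $\mR\beta=0$ on the lines meeting an open disc $B$, then $\beta=0$.
\end{lemma}

\begin{proof}
For a unit vector $\e$ let $\mathcal H_\e\beta(\x)=\frac1\pi\,\mathrm{p.v.}\int\beta(\x-t\e)\,dt/t$. The Fourier slice theorem gives the Gelfand--Graev formula \cite{GG}
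\[
\mathcal H_\e\beta(\x)=-\frac1{4\pi}\int_{-\pi}^{\pi}\sgn(\e\cdot\bth^\perp)\,(\partial_s\mR\beta)(\varphi,\x\cdot\bth^\perp)\,d\varphi
\]
in the sense of distributions. Hence $\mathcal H_\e\beta=0$ in $B$. On almost every line parallel to $\e$ we have $\beta=\beta_j(t)$ on $(t_j,t_{j+1})$, with finitely many entire functions $\beta_j$ of which the first is zero. On such a line
\[
\pi\mathcal H_\e\beta(t)=\sum_j(\beta_j-\beta_{j-1})(t)\log|t-t_j|+\text{an entire function}.
\]
If the line meets $B$, this vanishes on an interval. Analytic continuation around $t_j$ gives $\beta_j=\beta_{j-1}$ for every $j$. So $\beta=0$ on the strip through $B$ parallel to $\e$. Countably many such strips cover the plane.
\end{proof}

\section{Main Results}

We first treat objects with algebraic interfaces, for which the data can be continued to complex lines.

\begin{theorem}\label{th1}
Suppose that $\mR_af=\mR_bg$ and that one of the following holds:
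\begin{enumerate}
\item[(E)] $a,f,b,g$ are piecewise entire;
\item[(S)] $a,f,b,g$ are non-circular semialgebraic and satisfy A3.
\end{enumerate}
Then $a=b$ and $f=g$.
\end{theorem}

The mechanism is visible for the unit disc $D$. On the line $x_2=mx_1+c$,
\[
\mR\chi_D=\frac{2\sqrt{1+m^2-c^2}}{\sqrt{1+m^2}} .
\]
The numerator branches at the tangent lines. The denominator comes from arc length and branches at the isotropic slopes $m=\pm i$. A loop around $m=i$ reverses the odd powers in \eqref{square} and preserves the even ones. In general we must find a loop that reverses arc length and leaves everything else unchanged, and then $P^\sigma=-\Po+\Pe$.

\begin{proof}
Choose a common square-free $Q$, of degree $d$, for the four functions. Parametrize the line $x_2=mx_1+c$ by $\xi=x_1$ and put $q(\xi)=Q(\xi,m\xi+c)$. Let $Y\subset\C^2$ be the set of $(m,c)$ for which $q$ has $d$ distinct roots, and let $Y^*=Y\setminus\{m=\pm i\}$. Both sets are complements of algebraic curves. They are therefore connected and contain almost every real point.

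Fix a real point $(m_0,c_0)\in Y^*$. For real $(m,c)$ nearby, the real roots $\xi_1<\dots<\xi_N$ of $q$ depend analytically on $(m,c)$, and each interval between them stays in one cell. The four functions vanish outside $[\xi_1,\xi_N]$. With an independent variable $\lambda\in\C$, put
\[
A(m,c)=\int a\,d\xi,\qquad
\Phi(\lambda;m,c)=\lambda\int f(\xi)\exp\Big(-\lambda\int_\xi^{\xi_N}a\,d\xi'\Big)d\xi .
\]
For the orientation of increasing $\xi$ and for $\lambda=\sqrt{1+m^2}$,
\begin{equation}\label{Phi}
\mR a=\lambda A,\qquad \mR_af=\Phi(\lambda;m,c),\qquad \mR_{-a}f=-\Phi(-\lambda;m,c).
\end{equation}

We claim that there is a loop $\sigma$ in $Y^*$, based at $(m_0,c_0)$ and the same for both pairs, with two properties. First, $\sqrt{1+m^2}$ changes sign along $\sigma$. Second, $A$ and $\Phi$ continue holomorphically along $\sigma$, with $\Phi$ entire in $\lambda$, and return to their initial germs.

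\medskip
\emph{Case 1.} Assume (E). After splitting the integrals at the roots, $A$ and $\Phi$ are entire functions of $(\lambda,m,c,\xi_1,\dots,\xi_N)$. So it suffices to find a loop that fixes every root of $q$ and reverses $\sqrt{1+m^2}$.

Let $\mG\subset S_d\times\{\pm1\}$ be the monodromy group of the roots and of this square root over $Y^*$. A small circle around $m=i$, at a generic fixed $c$, gives an element $(\pi,-1)\in\mG$. The permutation $\pi$ preserves the set of roots that belong to each irreducible component of $\{Q=0\}\subset\C^2$. It is therefore enough to prove that $(\kappa,+1)\in\mG$ for every transposition $\kappa$ of two roots from the same component $Z$. We follow the classical argument for the monodromy of a plane curve \cite{Harris}.

Such a component has degree at least two, so the slope of its tangent is not constant. A generic tangent line of $Z$ thus has a finite slope $m\ne\pm i$ with $Q_d(1,m)\ne0$. By biduality, it has an ordinary tangency at one point and meets $\{Q=0\}$ transversally at smooth points elsewhere. A small circle in $c$ around this line, at fixed $m$, gives an element $(\kappa_0,+1)$, where $\kappa_0$ is a transposition of two roots from $Z$.

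The ordered pairs of distinct roots from $Z$ form a covering space of $Y^*$. Since two points determine a line, this space is a Zariski open subset of the irreducible variety $Z\times Z$, and so it is connected. Hence $\mG$ is doubly transitive on these roots. The conjugates of $(\kappa_0,+1)$ now give every $(\kappa,+1)$.

\medskip
\emph{Case 2.} Assume (S). We first continue $A$ and $\Phi$ along an arbitrary path in $Y$. The $d$ roots move without collision, so an isotopy of $\C$ carries the segments $[\xi_j,\xi_{j+1}]$ to arcs that avoid the roots except at their ends. The pieces of $a$ and $f$ are algebraic functions without singularities off $\{Q=0\}$, so their branches are carried along with the arcs.

At an end $\xi_j$ of an arc, each branch has a convergent Puiseux series in $\xi-\xi_j(m,c)$, with coefficients holomorphic in $(m,c)$. The coefficients of the negative powers vanish for real $(m,c)$ near $(m_0,c_0)$, because $a$ and $f$ are bounded. By the identity theorem they vanish along the whole path. Hence the integrals over the arcs converge. They are holomorphic in $(\lambda,m,c)$, as one sees by splitting each arc locally into a fixed middle part and two short end parts and using the series on the latter. This is the required continuation.

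The polynomial $Q(\xi,i\xi+c)$ is square-free, and its leading coefficient in $\xi$ is the constant $Q_d(1,i)\neq0$. Its discriminant is thus not identically zero, and $Y$ contains a point $(i,c_1)$. Let $\sigma$ run in $Y^*$ to the vicinity of this point, circle $m=i$ once, and return the same way. This loop reverses $\sqrt{1+m^2}$. It is contractible in $Y$, so $A$ and $\Phi$ return to their initial germs. The claim is proved.

\medskip
Let $\tilde\Phi$ be the function $\Phi$ of the pair $(b,g)$. Equality of the data means that $\Phi$ and $\tilde\Phi$ agree at $\lambda=\sqrt{1+m^2}$. Continuation along $\sigma$ shows that they also agree at $\lambda=-\sqrt{1+m^2}$. By \eqref{Phi}, $\mR_{-a}f=\mR_{-b}g$ near $(m_0,c_0)$. Now \eqref{reverse} gives \eqref{formula} for both pairs, and we conclude that
\begin{equation}\label{sino}
\mR a(L)=\mR b(L)\qquad\text{for almost every $L$ with }P(-L)\ne0 .
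\end{equation}

In case (E), A2 provides a disc on which $f>0$, and $P>0$ on the lines meeting it. Lemma~\ref{interior} gives $a=b$. In case (S), $f$ and $g$ vanish on almost every line with $P(-L)=0$, and by A3 so do $a$ and $b$. Then \eqref{sino} gives $\mR a=\mR b$, and again $a=b$. Finally, $f=g$ by Lemma~\ref{known}.
\end{proof}

Radial objects are covered by (E). In (S), on the other hand, the circular points must be excluded.

\begin{example}\label{ex1}
Let the following functions vanish outside the unit disc, and inside it put
\[
a=\frac2{\sqrt{3+|\x|^2}},\qquad f=3+\frac8\pi\sqrt{1-|\x|^2},\qquad b=0,\qquad g=3-\frac4\pi\sqrt{1-|\x|^2}.
\]
They are semialgebraic and satisfy A1--A3. For $|s|<1$ put $T=\sqrt{1-s^2}$. The weight in \eqref{data} is $\big(t+\sqrt{3+s^2+t^2}\big)^2/(T+2)^2$, whose even part in $t$ is $(4-T^2+2t^2)/(T+2)^2$. Hence
\[
\mR_af=\frac{24T+16T^2-2T^3-2T^4}{(T+2)^2}=6T-2T^2=\mR_bg .
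\]
\end{example}

We now turn to objects that are only piecewise analytic. Complex lines far from the real ones are no longer available, and we work with real tangents as in \cite{PCS}.

\begin{definition}\label{def2}
A pair $(a,f)$ is \emph{piecewise analytic} if there are finitely many disjoint regular real-analytic Jordan curves such that, on each component of their complement, $a$ and $f$ agree with functions analytic near the closure of that component. The \emph{jumps} $[a]$ and $[f]$ across a curve are the differences of the two analytic extensions, defined in a connected neighborhood of the curve. The curve is an \emph{interface} if these jumps do not both vanish identically.
\end{definition}

The interfaces of two different pairs may cross. We call a line a \emph{simple tangent} if it is tangent to the interfaces of the two pairs at exactly one point, this point lies on only one curve, and the curvature there is nonzero. By analyticity, all but finitely many tangent lines are simple. The data are analytic at every line that is not tangent to an interface. We will also use the following fact.
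\begin{enumerate}
\item[$(*)$] An analytic function near an interface $\Gamma$ that is not identically zero has a strict sign on each side of $\Gamma$, near all but finitely many points of $\Gamma$.
\end{enumerate}
To see this, write the function as a power of the signed distance to $\Gamma$ times a function that does not vanish identically on $\Gamma$.

Near a simple tangent of $\Gamma$ we use coordinates $(\varphi,\rho)$ for lines, where $\rho$ is the depth by which the line cuts into the convex side of $\Gamma$. For $\rho=\tau^2>0$ the line has a short chord $[t_-,t_+]$ on that side. By the Morse lemma, $t_\pm=t(\varphi,\pm\tau)$ with $t$ analytic. We measure jumps as the convex side minus the concave side.

\begin{proposition}\label{prop2}
Near a simple tangent there are analytic functions $P_0(\varphi,\rho)$ and $J(\varphi,\tau)$ such that $P=P_0$ for $\rho\le0$ and $P=P_0+J(\varphi,\sqrt\rho)$ for $\rho>0$. They satisfy
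\begin{equation}\label{local}
J(\varphi,-\tau)=-\exp\Big(\int_{t_-}^{t_+}[a]\,dt\Big)J(\varphi,\tau).
\end{equation}
\end{proposition}

\begin{proof}
Near the point of tangency, replace $(a,f)$ by its analytic extension from the concave side. Let $(a_0,f_0)$ be the resulting pair, with flux $u_0$ and data $P_0$. All remaining crossings are transversal, so $P_0$ is analytic, and so are $u_0$ and $Da_0$ near the point of tangency. On the chord,
\[
(u-u_0)'+(a_0+[a])(u-u_0)=[f]-[a]u_0 .
\]
Therefore $P-P_0$ equals
\begin{equation}\label{J}
J=\int_{t_-}^{t_+}\exp\Big(-Da_0(t)-\int_t^{t_+}[a]\,dt'\Big)\big([f]-[a]u_0\big)\,dt ,
\end{equation}
which is analytic in $(\varphi,\tau)$. Replacing $\tau$ by $-\tau$ exchanges $t_-$ and $t_+$, and this gives \eqref{local}.
\end{proof}

We call an interface \emph{visible} if $P$ fails to be analytic at one of its oriented simple tangents, that is, if $J\not\equiv0$ there. By \eqref{J}, it suffices that $[f]-[a]u\ne0$ at one point of tangency. This is the non-cancellation condition of \cite{HR2}, and the leading order of \eqref{local} recovers the value of the jump, as in that paper. The exact identity recovers the whole analytic function $[a]$.

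\begin{theorem}\label{th2}
Let $(a,f)$ and $(b,g)$ be piecewise analytic pairs with $\mR_af=\mR_bg$. Then $a=b$ and $f=g$ in each of the following cases:
\begin{enumerate}
\item[(i)] every interface across which $a$ or $b$ jumps is visible;
\item[(ii)] A3 holds, and some line leaves $\supp f$ on one side and touches two different components of $\supp f$.
\end{enumerate}
\end{theorem}

Part (i) applies, for instance, when each pair is analytic on the closure of a single Jordan domain with unknown analytic boundary. In that case $u_0=0$ in \eqref{J} on supporting lines, so the boundary is visible by $(*)$. Part (ii) requires no visibility. Its proof uses a line that grazes the source and then grazes the region where $a\ne b$. On such a line the flux and the attenuation difference are both singular. Their product is a streak singularity in the sense of \cite{PCS}, and a difference of sources cannot cancel it. A common tangent was used for a similar purpose in \cite{PGET}, for known discs with constant coefficients.

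\begin{proof}
Put $\beta=a-b$, and let $\mC$ be the set of interfaces, of either pair, on which $[a]\ne[b]$. Then $\beta$ is analytic off the curves of $\mC$.

The data determine $P_0$ and $J$. If an interface is visible, \eqref{local} for the two pairs gives $\int_{t_-}^{t_+}([a]-[b])\,dt\equiv0$, and $(*)$ gives $[a]=[b]$. So no curve of $\mC$ is visible. If $\mC$ is empty, then $\beta$ is analytic with compact support, hence zero, and $f=g$ by Lemma~\ref{known}. This proves (i).

For (ii), suppose that $\mC$ is not empty, and let $K$ be the convex hull of its curves. Then $\beta=0$ outside $K$.

\medskip
\emph{Step 1: $f=g$ outside $K$.} Let $K'\supset K$ be the convex hull of the curves across which $a-b$ or $f-g$ jumps, so that $f=g$ outside $K'$. If $K'\ne K$, then infinitely many supporting lines of $K'$ miss $K$. Choose one that is a simple tangent, at a point where $(*)$ applies to the jump of $f-g$. On nearby lines $a=b$, so $\mR_a(f-g)=0$. But on those that enter $K'$, the function $f-g$ is supported on the short chord and has a strict sign there. This is a contradiction.

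Consequently, an interface with a point outside $K$ belongs to both pairs and has the same jumps for both. It is therefore disjoint from the curves of $\mC$, and its distance from them is at least some fixed $\delta>0$.

\medskip
\emph{Step 2: every oriented supporting line $L$ of $K$ meets $\supp f$ strictly before it meets $K$.} First let $L$ be a simple tangent, touching $\Gamma\in\mC$ at $\p$. Suppose that $L$ misses $\supp f$ before $\p$. Then $f=g=0$ on the concave side of $\Gamma$ near $\p$, and $u_0=0$ in \eqref{J} for both pairs. By A3, $a=b=0$ on that side as well. Since $[a]\ne[b]$, one of $a,b$ is not identically zero on the convex side, and by A3 the same is true of one of $f,g$. Now \eqref{J} and $(*)$ show that $\Gamma$ is visible, which is impossible.

So the first point of $L\cap\supp f$ precedes $\p$. It lies on an interface and outside $K$, so it precedes $\p$ by at least $\delta$. An arbitrary supporting line is a limit of simple ones whose points of contact tend to the first point of $L\cap K$. Since $\supp f$ is closed, the assertion follows.

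\medskip
\emph{Step 3: at the first point $\z(L)$ of $L\cap\supp f$, the boundary of $\supp f$ crosses $L$.} Suppose not. Near $\z=\z(L)$ this boundary is then a convex arc on one side of $L$, with $\supp f$ on its convex side. The tangents of the arc at points near $\z$ tend to $L$, and they first meet $\supp f$ at their points of tangency. For points on one side of $\z$ they tilt toward $K$ and meet its interior. Choose such a tangent $L'$ that is simple and very close to $L$.

Fix a parameter $t_*$ slightly after $\z$ and before $K$, at which $L'$ is not on an interface. On lines near $L'$ the two pairs have the same flux $u_*$ at $t_*$, by Step 1. Equality of the data reads
\begin{equation}\label{streak}
u_*\big(e^{-Da(t_*)}-e^{-Db(t_*)}\big)=G-F ,
\end{equation}
where $F$ and $G$ are the contributions of the sources beyond $t_*$. The functions $Da(t_*)$, $Db(t_*)$, $F$ and $G$ are analytic near $L'$, since there is no tangency beyond $t_*$. For $\rho<0$ we have $u_*=0$, so $G-F\equiv0$ near $L'$. For $\rho>0$ we have $u_*>0$ on an open set. Hence $\mR\beta=Da(t_*)-Db(t_*)$ vanishes identically near $L'$.

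We show that this is impossible. The line $L$ touches the curves of $\mC$ at finitely many points. Lines close to $L$ meet these curves only in short convex arcs around those points, all bulging toward $L$. Perturb $L'$ so that it is not tangent to a curve of $\mC$ and is not parallel to any non-simple tangent. Then translate it outward until it first becomes tangent to a curve of $\mC$. This tangent is simple, and we reach it from the side $\rho>0$. Up to that moment $\mR\beta$ is analytic, so it vanishes on an open set on that side. There
\[
\mR\beta=\big(\text{an analytic function of }(\varphi,\tau^2)\big)+\int_{t_-}^{t_+}([a]-[b])\,dt .
\]
The last term is odd in $\tau$, and by $(*)$ it is not identically zero. This is a contradiction.

\medskip
\emph{Step 4: conclusion.} Let $L$ turn once around $K$, with $K$ on its left. By Step 3, the component of $\supp f$ that contains $\z(L)$ is locally constant. Hence it is a fixed component $S$. Also by Step 3, every $L$ contains interior points of $\supp f$. So $K$ lies in the interior of the convex hull $H$ of $\supp f$.

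Let $\z\in\supp f\cap\partial H$. One of the lines $L$ runs from $\z$ to $K$. Since it passes through the interior of $H$ after $\z$, it has no point of $H$ before $\z$. Thus $\z=\z(L)\in S$. This shows that $\partial H$ meets only one component of $\supp f$, contrary to (ii).
\end{proof}

For a single disc there is no double tangent, and an interface can be completely invisible.

\begin{example}\label{ex2}
Let $a=0$ and $f=\chi_{\{|\x|<1\}}$. For $0<r<1$ and $\alpha>0$, let $b=\alpha\chi_{\{|\x|<r\}}$. Let $g=f$ for $|\x|>r$, and $g=\Psi(r^2-|\x|^2)$ for $|\x|<r$. The data agree for $|s|\ge r$. For $|s|<r$ put $z=r^2-s^2$ and
\[
k_+(z)=\frac{\cosh(\alpha\sqrt z)}{\sqrt z},\qquad k_-(z)=\frac{\cos(\alpha\sqrt z)}{\sqrt z}.
\]
Multiplying the equation $\mR_bg=\mR_af$ by $e^{\alpha\sqrt z}$ turns it into
\[
(k_+*\Psi)(z)=\sqrt z\,\gamma(z),\qquad
\gamma(z)=2\sqrt{1-r^2+z}\;\frac{\sinh(\alpha\sqrt z)}{\sqrt z}+2\cosh(\alpha\sqrt z),
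\]
where $*$ is convolution on the half-line. By the mean value property,
\[
k_+*k_-=\frac12\int_0^{2\pi}\operatorname{Re}\cosh(\alpha\sqrt z\,e^{i\vartheta})\,d\vartheta=\pi .
\]
So a solution is
\[
\Psi(z)=\frac1\pi\frac{d}{dz}\big(k_-*\sqrt z\,\gamma\big)
=\frac1\pi\frac{d}{dz}\Big(z\int_0^1\cos\big(\alpha\sqrt{z(1-v)}\big)\sqrt{\frac v{1-v}}\;\gamma(zv)\,dv\Big).
\]
This function is analytic near $[0,r^2]$, and it tends to $1$ uniformly as $\alpha\to0$. For small $\alpha$ we obtain two different piecewise analytic pairs that satisfy A1--A3 and have the same data. Hence ``entire'' cannot be replaced by ``analytic on the closed cell'' in Theorem~\ref{th1}, and the double tangent cannot be omitted in Theorem~\ref{th2}(ii).
\end{example}

\section{Other Emission Models and Stability}\label{other}

The loop of Theorem~\ref{th1} depends only on the partition, so it applies to other nonlinear expressions in line integrals. In positron emission tomography (PET) the data are $e^{-\mR a}\mR f$. With time-of-flight information they determine the attenuation sinogram up to a constant \cite{DRN}. In our classes no such information is needed.

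\begin{corollary}\label{pet}
Let $a,f,b,g$ satisfy (E) or (S) of Theorem~\ref{th1}. If $e^{-\mR a}\mR f=e^{-\mR b}\mR g$, then $a=b$ and $f=g$.
\end{corollary}

\begin{proof}
Along $\sigma$ each of the four Radon transforms changes sign. Hence also $e^{\mR a}\mR f=e^{\mR b}\mR g$. Dividing the two identities gives $\mR a=\mR b$ wherever the data are nonzero. As in the proof of Theorem~\ref{th1}, we obtain $a=b$. Then $\mR f=\mR g$, so $f=g$.
\end{proof}

Numerical methods work in a finite-dimensional space, such as a finite element space. The next corollary shows that the discretized problem is stable and needs only finitely many measurements.

\begin{corollary}\label{stab}
Let $V$ be a finite-dimensional normed space of piecewise entire functions. Let $M\subset V\times V$ be a compact set of pairs satisfying A2. Then there are oriented lines $L_1,\dots,L_n$ and a constant $C$ such that
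\[
\|a-b\|+\|f-g\|\le C\max_{1\le j\le n}|\mR_af(L_j)-\mR_bg(L_j)|\qquad\text{for all }(a,f),(b,g)\in M .
\]
\end{corollary}

\begin{proof}
Take a common $Q$ for $V$ and use only the real lines of $Y$, with both orientations. For each of them, $\mR_af(L)$ is a smooth function on $V\times V$.

Suppose that its derivative at $(a,f)\in M$ in a direction $(\dot a,\dot f)$ vanishes for every such $L$. The derivative of $\Phi$ is again entire in $(\lambda,m,c,\xi_1,\dots,\xi_N)$. Continuation along $\sigma$ therefore shows that the derivative of $\mR_{-a}f$ vanishes too. Differentiating \eqref{reverse} gives $P(-L)\,\mR\dot a(L)=0$. Lemma~\ref{interior} yields $\dot a=0$, and Lemma~\ref{known} yields $\dot f=0$.

Thus, near each point of $M$, finitely many lines define an immersion, and the estimate holds in a neighborhood of that point. Finitely many products of such neighborhoods cover the diagonal of $M\times M$. The rest of $M\times M$ is compact. By Theorem~\ref{th1}, at each of its points the two data differ on some line, and finitely many of these lines suffice.
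\end{proof}

The fuel assembly model of \cite{PGET} lies in such a space $V$. Stability was left open there for assemblies with a non-emitting rod. Corollary~\ref{stab} gives Lipschitz stability as soon as one rod emits. Our estimate uses point values of the data in place of the singular seminorm of \cite{PGET}, and its constant is not explicit.

\section{Remark on Attenuation Correction and Discussion}

Methods for attenuation correction without a transmission scan usually fit both unknowns to the data \cite{Censor,GN}, or add measurements such as scattered photons \cite{CMOR}. The radial examples leave it unclear whether a fitted pair is the true one. By Theorem~\ref{th1}, if the object and the model are both piecewise polynomial on semialgebraic partitions, then an exact fit is the true pair, even when the partition is among the unknowns.

Holman and Richardson \cite{HR2} observed numerically that reconstruction can succeed when their non-cancellation condition fails, and they noted that no theory explained this. Theorem~\ref{th1} removes the condition for all piecewise entire pairs. Example~\ref{ex2} has piecewise constant attenuations and piecewise smooth sources, so the condition cannot simply be deleted in their class. Our theorems do not contain theirs, which allows piecewise $C^2$ sources together with non-algebraic interfaces that have corners.

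Complex analysis has a long history in this subject. Complex directions underlie Novikov's inversion formula \cite{Novikov}. The monodromy of section volumes and chord lengths of algebraic bodies is studied in \cite{Vassiliev,Agranovsky}. What we add is the use of this monodromy to separate the even and odd parts of nonlinear data, which leads to \eqref{formula}.

Several questions remain. Formula \eqref{formula} involves analytic continuation and is not a practical algorithm, and we have no control of the constant in Corollary~\ref{stab} as the mesh is refined. We use opposite views, so scans over $180^\circ$ are not covered. Finally, we have not classified the non-unique piecewise analytic pairs. By Theorem~\ref{th2}, one of any two such pairs has an invisible interface, but we do not know whether that interface must be a circle.

\end{document}
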